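\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}

\title[K\"ahler fourfolds without divisors and surfaces]{A Short Proof of the Classification of K\"ahler Fourfolds Without Divisors and Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler fourfold containing neither divisors nor surfaces. We give short proofs of two theorems of Vikash:
\begin{enumerate}
\item if $K_X$ is pseudo-effective, it is torsion;
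\item $X$ is not uniruled.
\end{enumerate}
The main new step is an explicit holomorphic connection on $K_X$. It replaces both the recursion on extension classes and the structure theory of foliations in the original proof. By Ou's theorem and the Beauville--Bogomolov decomposition, it follows that $X$ is a torus or an irreducible holomorphic symplectic manifold.
\end{abstract}
\maketitle

\section{Introduction}

Compact K\"ahler manifolds with few subvarieties are expected to come from tori and irreducible holomorphic symplectic manifolds. For manifolds with no proper subvariety of positive dimension, this was proved in dimension three by Campana, Demailly and Verbitsky \cite{CDV}. In dimension four it was proved independently by Campana \cite{Cam26} and Vikash \cite{Vik}. Vikash allows curves, and so works under the following hypothesis.
\begin{quote}
$(*)$\quad $X$ is a connected compact K\"ahler fourfold whose proper analytic subsets all have dimension at most one.
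\end{quote}
We reprove the main results of \cite{Vik} in this generality.

\subsection{Main Results}

\begin{theorem}\label{thm:torsion}
If $X$ satisfies $(*)$ and $K_X$ is pseudo-effective, then $K_X$ is torsion.
\end{theorem}

\begin{theorem}\label{thm:uniruled}
No manifold satisfying $(*)$ is uniruled.
\end{theorem}

Theorem~\ref{thm:torsion} follows from three lemmas, in each of which $X$ satisfies $(*)$.

\begin{lemma}\label{lem:forms}
If $K_X$ is pseudo-effective, $q(X)=0$ and $h^{3,0}(X)\geq2$, then $K_X$ is torsion.
\end{lemma}

\begin{lemma}\label{lem:q}
If $K_X$ is nef and not torsion, then $q(X)=0$.
\end{lemma}

\begin{lemma}\label{lem:chi}
If $K_X$ is pseudo-effective and not torsion, then it is nef and $\chi(X,\cO_X)\leq0$.
\end{lemma}

Ou's preprint \cite{Ou} shows that a non-uniruled compact K\"ahler manifold has pseudo-effective canonical bundle. We use this only for the following consequence.

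\begin{corollary}\label{cor:final}
A manifold satisfying $(*)$ is a complex torus or an irreducible holomorphic symplectic manifold.
\end{corollary}

\subsection{Idea of the proof}

The reduction to a fourfold with one two-form and two three-forms is that of \cite{Vik,Cam26}. It builds on the use of hard Lefschetz in \cite{CDV}, and such forms were studied earlier in \cite{HPR}. Our proof of Lemma~\ref{lem:chi} is Vikash's argument in condensed form.

The main difficulty is Lemma~\ref{lem:forms}. Vikash proves it by an infinite recursion on extension classes, using Demailly's integrability theorem and a theorem of Pereira--Rousseau--Touzet \cite{PRT}. Campana treats the case $\chi(X,\cO_X)=0$ in \cite[Lemma~14]{Cam26}, using Hermitian--Einstein metrics on reflexive sheaves and a theorem on linear representations of K\"ahler groups. Our proof of the lemma needs none of these tools.

Suppose that $K=K_X$ is not torsion. Outside a set of dimension at most one, the forms give a flag in $T_X$ with quotients
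\[
K^{-1}\oplus K^{-1},\qquad \cO,\qquad K.
\]
Similar determinant computations appear in both earlier proofs. The new observation is that this flag forces $H^0(\Omega^1_X\otimes K^2)=0$. Hence the very first extension in Vikash's recursion splits. From the splitting we write down a holomorphic connection on $K$, and so $c_1(K)=0$.

For Lemma~\ref{lem:q}, Weierstrass points and the modular discriminant replace the isotriviality argument and Blanchard's theorem used in \cite{Vik}. For Theorem~\ref{thm:uniruled}, we show directly that the rational quotient is a $\PP^1$-bundle over a smooth threefold without subvarieties. We can then quote \cite{CDV} in place of abundance for singular K\"ahler threefolds. The concluding stability argument is Vikash's. We apply it to the bundle of vertical vector fields, which avoids a base change.

\begin{note}
Abundance for compact K\"ahler spaces has been announced in \cite{OAI}. Together with the nefness of $K_X$, it would also give Theorem~\ref{thm:torsion}. Our proofs invoke no result of \cite{OAI}, \cite{Vik} or \cite{Cam26}.
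\end{note}

\subsection{Notation and conventions}

From now on $X$ satisfies $(*)$. We write $K=K_X$, $h^{p,0}=h^0(X,\Omega_X^p)$ and $q=h^{1,0}$. Contraction with a vector $v$ is denoted by $\iota_v$; it identifies $T_X\otimes K$ with $\Omega_X^3$. A subset $U\subset X$ is \emph{large} if its complement is a proper analytic subset. By $(*)$, that complement has codimension at least three.

\section{Preliminaries}

\subsection{Consequences of the hypothesis}

The manifold $X$ is not projective, so $h^{2,0}\geq1$ by Kodaira's criterion. If $U$ is large and $E$ is a vector bundle on $X$, the Hartogs--Scheja extension theorem \cite{Sch} gives
\begin{equation}\label{eq:extend}
H^i(U,E)=H^i(X,E)\qquad(i=0,1).
\end{equation}
Since $X$ has no divisors, a nonzero section of a line bundle trivializes it. Thus, if $K$ is not torsion,
\begin{equation}\label{eq:nosections}
H^0(U,K^m)=0\qquad\text{for all large $U$ and all } m\neq0.
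\end{equation}

The next lemma is a variant of an argument in \cite{DPS}.

\begin{lemma}\label{lem:indep}
Suppose that $K$ is not torsion, and let $E$ be a vector bundle on $X$. Then linearly independent sections of $E$ are independent at a general point, and $H^0(X,E\otimes K^m)\neq0$ for at most $\operatorname{rk}E$ integers $m$.
\end{lemma}

\begin{proof}
Choose a basis of each $H^0(X,E\otimes K^m)$. It suffices to show that any finitely many of the chosen sections are independent at a general point, after trivializing $K$ locally. If not, take a minimal everywhere dependent subfamily $s_i\in H^0(X,E\otimes K^{m_i})$, $0\leq i\leq r$. On a large set $U$ the sections $s_1,\dots,s_r$ are pointwise independent, so
\[
s_0=\sum_{i\geq1}f_is_i,\qquad f_i\in H^0(U,K^{m_0-m_i}).
\]
By \eqref{eq:extend} and \eqref{eq:nosections}, $f_i$ is constant if $m_i=m_0$ and zero otherwise. This is a linear relation within one basis, a contradiction.
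\end{proof}

\begin{lemma}\label{lem:submersion}
A holomorphic map from $X$ onto a smooth threefold is a submersion.
\end{lemma}

\begin{proof}
The critical set is a proper analytic subset. Locally it is the set where a $3\times4$ matrix drops rank, so it is empty or has codimension at most two. The latter contradicts $(*)$.
\end{proof}

\subsection{Multiplier ideals and hard Lefschetz}

Let $L$ be a line bundle on a compact K\"ahler $n$-fold, with a singular metric of semipositive curvature and multiplier ideal $\cI$. The hard Lefschetz theorem of Demailly--Peternell--Schneider \cite{DPS} says that multiplication by the $j$-th power of a K\"ahler form gives a surjection
\[
H^0(\Omega^{n-j}\otimes L\otimes\cI)\longrightarrow H^j(\Omega^n\otimes L\otimes\cI).
\]

\begin{lemma}\label{lem:HL}
Let $L$ be a pseudo-effective line bundle on $X$, and let $j\geq2$. If $H^0(X,\Omega_X^{4-j}\otimes L)=0$, then $H^j(X,K\otimes L)=0$.
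\end{lemma}

\begin{proof}
Hard Lefschetz gives $H^j(X,K\otimes L\otimes\cI)=0$. The support of $\cO_X/\cI$ has dimension at most one, so $H^j(X,K\otimes L\otimes\cO_X/\cI)=0$ as well.
\end{proof}

\subsection{Foliations and connections}

The formula below combines two classical partial connections: Bott's, on the normal bundle of a foliation \cite{Bott}, and the one on a direct summand of the tangent bundle, as in \cite{Bea00}. Recall that if $\beta$ is a one-form with values in a line bundle $L$, then $\beta\wedge d\beta$ is a well-defined section of $\Omega^3\otimes L^2$.

\begin{lemma}\label{lem:connection}
Let $L$ be a line bundle on a complex manifold $U$. Suppose that
\[
v\in H^0(T_U\otimes L),\qquad \alpha\in H^0(\Omega_U^1\otimes L^{-1}),\qquad \beta\in H^0(\Omega_U^1\otimes L)
\]
satisfy $\alpha(v)=1$, $\beta(v)=0$ and $\beta\wedge d\beta=0$, and that $\beta$ has no zeros. Then $L$ has a holomorphic connection.
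\end{lemma}

\begin{proof}
In a local frame $e$ of $L$, write $v=w\otimes e$, $\alpha=a\otimes e^{-1}$ and $\beta=b\otimes e$. Contracting $b\wedge db=0$ with $w$ gives $b\wedge\iota_wdb=0$. Hence $\iota_wdb=\lambda b$ for a holomorphic function $\lambda$. Put
\[
\theta=\iota_wda+\lambda a.
\]
In another frame $e'=ge$ we have $w'=w/g$, $a'=ga$ and $b'=b/g$. Using $a(w)=1$ and $b(w)=0$, we find
\[
\iota_{w'}da'=\iota_wda+\frac{w(g)}{g}\,a-\frac{dg}{g},
\qquad
\lambda'a'=\lambda a-\frac{w(g)}{g}\,a.
\]
Thus $\theta'=\theta-dg/g$, and $\nabla e=-\theta\otimes e$ defines a global connection.
\end{proof}

\subsection{Rational curves and Chern classes}

\begin{lemma}\label{lem:move}
A rational curve $C\subset X$ with $K\cdot C<0$ is homologous to infinitely many distinct irreducible curves.
\end{lemma}

\begin{proof}
At the normalization $\nu$ of $C$, the space of holomorphic maps $\PP^1\to X$ has dimension at least $\chi(\nu^*T_X)=4-K\cdot C\geq5$ \cite{Hor}. Maps near $\nu$ are birational onto their images. Those with a given image lie in one orbit of the three-dimensional group $\operatorname{Aut}(\PP^1)$, so infinitely many images occur.
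\end{proof}

We also use the following published results, in which $M$ is a compact K\"ahler manifold. The last three are needed only for Theorem~\ref{thm:uniruled}.

\begin{enumerate}
\item[(A)] If $\dim M=4$ and $K_M$ is pseudo-effective but not nef, then $K_M\cdot C<0$ for some rational curve $C$ \cite[Corollary~1.4]{CH}.

\item[(B)] If $\dim M=4$ and $K_M$ is nef, then $5c_2(M)\cdot K_M^2\geq2K_M^4\geq0$ \cite[Theorem~1.1]{Liu}.

\item[(C)] If $M$ is uniruled, there is an analytic family $(C_s)_{s\in S}$ of positive-dimensional cycles in $M$, with $S$ normal, irreducible and compact, such that:
\begin{itemize}
\item the map $s\mapsto C_s$ is finite-to-one;
\item the incidence variety $\Gamma\subset S\times M$ projects bimeromorphically onto $M$;
\item outside a proper analytic subset of $S$, the $C_s$ are pairwise disjoint, rationally connected projective submanifolds.
\end{itemize}
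This is Campana's rational quotient \cite{Cam81,Cam04}, with the base replaced by the normalization of its image in the cycle space.

\item[(D)] If $\dim M=3$ and $M$ contains no curves or surfaces, then $M$ is a torus \cite{CDV}.

\item[(E)] Let $V$ be a vector bundle on $M$ with $c_1(V)_{\mathbb R}=0$ that is stable for a K\"ahler class $\omega$. Then $c_2(V)\cdot\omega^{\dim M-2}\geq0$, and equality implies that $V$ is unitary flat \cite{UY,Lub}.
\end{enumerate}

\section{Proof of the Main Theorems}

\subsection{Two three-forms give a connection}

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
Suppose that $K$ is not torsion. Choose a holomorphic two-form $\sigma\neq0$ and linearly independent sections $v_1,v_2$ of $\Omega_X^3=T_X\otimes K$. Since $\sigma\wedge\sigma$ and $\sigma(v_1,v_2)$ are sections of $K$ and $K^2$, \eqref{eq:nosections} gives
\[
\sigma\wedge\sigma=0,\qquad \sigma(v_1,v_2)=0.
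\]

By Lemma~\ref{lem:indep}, $v_1$ and $v_2$ span a subbundle $G\simeq K^{-1}\oplus K^{-1}$ of $T_U$ on a large set $U$. If both $\iota_{v_i}\sigma$ vanished, $\sigma$ would be a nonzero section of $\det(T_U/G)^\vee\simeq K^{-1}$, contrary to \eqref{eq:nosections}. So we may assume that
\[
\beta:=\iota_{v_1}\sigma\in H^0(X,\Omega_X^1\otimes K)
\]
is nonzero. Remove its zeros from $U$. Then $\beta:T_U\to K$ is surjective and kills $G$. The flag $0\subset G\subset\ker\beta\subset T_U$ has quotients
\[
K^{-1}\oplus K^{-1},\qquad\cO_U,\qquad K,
\]
where the middle one is computed from $\det T_U=K^{-1}$. Consequently $\Omega_U^1\otimes K^2$ and $\Omega_U^3\otimes K^2=T_U\otimes K^3$ are both iterated extensions of strictly positive powers of $K$. By \eqref{eq:nosections},
\begin{equation}\label{eq:two}
H^0(X,\Omega_X^1\otimes K^2)=0,\qquad H^0(X,\Omega_X^3\otimes K^2)=0.
\end{equation}

The second vanishing gives $\beta\wedge d\beta=0$. The first gives $H^3(X,K^3)=0$ by Lemma~\ref{lem:HL}. Serre duality and \eqref{eq:extend} then give $H^1(U,K^{-2})=0$.

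On $U$ the form $\sigma$ has no zeros and has square zero, so it has constant rank two. We therefore have an exact sequence of vector bundles
\[
0\longrightarrow K^{-1}\xrightarrow{\ v_1\ }T_U/\ker\sigma\xrightarrow{\ \beta\ }K\longrightarrow0.
\]
Its class lies in $H^1(U,K^{-2})=0$, so it splits. A retraction onto $K^{-1}$ gives a map $\alpha:T_U\to K^{-1}$ with $\alpha(v_1)=1$.

Lemma~\ref{lem:connection} now provides a holomorphic connection on $K|_U$. It extends to $X$, by Hartogs' theorem applied to the connection forms in local frames of $K$. A line bundle with a holomorphic connection on a compact K\"ahler manifold has zero real first Chern class \cite{Ati}. Since $q=0$, the map $c_1:\operatorname{Pic}(X)\to H^2(X,\mathbb Z)$ is injective. Hence $K$ is torsion, a contradiction.
\end{proof}

\subsection{Irregularity}

\begin{proof}[Proof of Lemma~\ref{lem:q}]
By Lemma~\ref{lem:indep}, a basis of $H^0(X,\Omega_X^1)$ is independent at a general point. So $q\leq4$, and the Albanese map $f:X\to A$ is surjective with general fibre of dimension $4-q$. Hypothesis $(*)$ excludes $q=1$ and $q=2$. If $q=4$, the wedge product of the basis is a nonzero section of $K$, contrary to \eqref{eq:nosections}.

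Suppose that $q=3$. Then $f$ is a submersion by Lemma~\ref{lem:submersion}. Its Stein factorization replaces $A$ by an \'etale cover, so we may assume that the fibres are connected curves of genus $g$. We have $K=K_{X/A}$, and $g\geq1$ because $K$ is nef.

If $g\geq2$, the Weierstrass points of the fibres form a nonempty divisor in $X$, cut out locally over $A$ by the Wronskian of a frame of $f_*K_{X/A}$. This contradicts $(*)$.

If $g=1$, let $\phi$ be a local frame of $f_*K_{X/A}$, with period lattice $\Lambda_t$ on the fibre over $t$. The modular discriminant has no zeros and satisfies $\Delta(c\Lambda)=c^{-12}\Delta(\Lambda)$. Hence $\Delta(\Lambda_t)\,\phi^{\otimes12}$ is independent of $\phi$ and trivializes $K^{12}$, again a contradiction.
\end{proof}

\subsection{Nefness and the Euler characteristic}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
Suppose that $K$ is not nef, and let $\omega$ be a K\"ahler class. By (A), there are a rational curve $C$ and $\varepsilon>0$ with $(K+\varepsilon\omega)\cdot C<0$. By Demailly's regularization theorem \cite{Dem}, the class $K+\varepsilon\omega$ contains a closed positive current that is smooth outside a proper analytic subset $Z$. Every irreducible curve on which this class is negative lies in $Z$. Lemma~\ref{lem:move} gives infinitely many such curves, which is impossible since $\dim Z\leq1$. So $K$ is nef.

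For $m\gg0$, Lemmas~\ref{lem:indep} and~\ref{lem:HL} give $H^2(X,K^m)=0$. The groups $H^0(X,K^m)$ and $H^4(X,K^m)=H^0(X,K^{1-m})^\vee$ vanish by \eqref{eq:nosections}. Riemann--Roch and (B) now yield
\[
0\geq\chi(K^m)=\chi(\cO_X)+\frac{m(m-1)}{24}\,c_2(X)\cdot K^2+\frac{m^2(m-1)^2}{24}\,K^4\geq\chi(\cO_X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Suppose that $K$ is not torsion, so that $h^{4,0}=0$. Lemmas~\ref{lem:chi} and~\ref{lem:q} give $q=0$ and
\[
1+h^{2,0}-h^{3,0}=\chi(\cO_X)\leq0.
\]
Since $h^{2,0}\geq1$, we get $h^{3,0}\geq2$. This contradicts Lemma~\ref{lem:forms}.
\end{proof}

\subsection{Uniruled case}

\begin{proof}[Proof of Theorem~\ref{thm:uniruled}]
Suppose that $X$ is uniruled, and take the family $(C_s)_{s\in S}$ of (C). Its general member is projective, hence different from $X$. By $(*)$ it is a smooth rational curve, and $\dim S=3$.

\smallskip
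\emph{Step 1: the $C_s$ are the fibres of a map $f:X\to S$.}
Suppose that $S$ contains a curve or a surface. The corresponding cycles sweep out an analytic set of dimension at most three, hence of dimension one. Such a set supports only finitely many effective cycles of a given K\"ahler degree, whereas $s\mapsto C_s$ is finite-to-one. This contradiction shows that every proper analytic subset of $S$ is finite.

The fibres of $\Gamma\to X$ are proper analytic subsets of $S$, since general members of the family are disjoint. Thus $\Gamma\to X$ is finite and bimeromorphic, hence an isomorphism. This gives $f$. All but finitely many $C_s$ are smooth rational curves, and $K\cdot C_s=-2$ by adjunction on a general fibre.

\smallskip
\emph{Step 2: $f$ is a $\PP^1$-bundle over a torus.}
Fix $s\in S$. As $C_s$ is a limit of rational curves, its components are rational. One of them, say $C$, has $K\cdot C<0$. By Lemma~\ref{lem:move}, $C$ is homologous to infinitely many irreducible curves. These lie in fibres of $f$, because $S$ has no curves, so one of them is a whole smooth fibre. The effective cycle $C_s-C$ is therefore homologous to zero, and $C_s=C$.

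Take a small three-dimensional ball $D\subset X$ meeting $C$ only at one smooth point, transversally. Every nearby cycle $C_t$ meets $D$ exactly once. So $f$ maps an open subset of $D$ bijectively onto a neighbourhood of $s$. This map is biholomorphic because $S$ is normal. Hence $S$ is smooth, and by Lemma~\ref{lem:submersion} the map $f$ is a submersion with fibres $\PP^1$. Integrating the square of a K\"ahler form along the fibres gives a K\"ahler form on $S$. By (D), $S$ is a torus.

\smallskip
\emph{Step 3: $S$ contains a curve.}
The vector bundle $V=f_*T_{X/S}$ has fibre $\mathfrak{sl}_2$. The Killing form gives $V\simeq V^\vee$, so $c_1(V)_{\mathbb R}=0$.

Suppose that $V$ has a coherent subsheaf of rank one or two. Either this subsheaf or its orthogonal has rank one, and taking the double dual gives a nonzero map from a line bundle $L$ to $V$. This is a nonzero section of $T_{X/S}\otimes f^*L^{-1}$. That line bundle has degree two on the fibres, so the section vanishes on a divisor, contrary to $(*)$.

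Thus $V$ has no such subsheaf, and it is stable for every K\"ahler class. It is not unitary flat, since $\pi_1(S)$ is abelian and $V$ would then be a sum of line bundles. By (E),
\begin{equation}\label{eq:c2}
c_2(V)\cdot\omega>0\qquad\text{for every K\"ahler class $\omega$ on $S$.}
\end{equation}

Consider the rational alternating form $Q(x,y)=\int_Sc_2(V)\,x\,y$ on $H^1(S,\mathbb Q)$. It is nonzero by \eqref{eq:c2}, because $H^2(S)=\bigwedge^2H^1(S)$. It vanishes on $H^{1,0}\times H^{1,0}$ for reasons of type. For $\phi\in H^{1,0}$, the class of $i\phi\wedge\bar\phi$ is a limit of K\"ahler classes, so $iQ(\phi,\bar\phi)\geq0$. Hence $Q$ polarizes the nonzero quotient Hodge structure $H^1(S,\mathbb Q)/\ker Q$. The corresponding subtorus of $S$ is an abelian variety of positive dimension. It contains a curve, contradicting Step~1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:final}]
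By Theorem~\ref{thm:uniruled}, \cite[Theorem~1.1]{Ou} and Theorem~\ref{thm:torsion}, $K$ is torsion. By the Beauville--Bogomolov theorem \cite{Bea83}, some finite \'etale Galois cover $X'\to X$ is a product of tori, irreducible holomorphic symplectic manifolds and projective Calabi--Yau manifolds. Since $X'$ also satisfies $(*)$, there is only one factor, and it is not projective.

Suppose that $X'$ is irreducible holomorphic symplectic. Its symplectic form descends to $X$ because $h^{2,0}(X)\geq1$, and so all its holomorphic forms descend. Then $\chi(\cO_X)=\chi(\cO_{X'})=3$, and the cover has degree one.

Suppose that $X'$ is a torus, and let $\ell$ be the linear part of a nontrivial deck transformation. That transformation has no fixed point, so the endomorphism $\ell-1$ of $X'$ is not surjective. If $\ell-1$ were nonzero, its image or its kernel would have dimension two or three, contrary to $(*)$. So the deck group acts by translations, and $X$ is a torus.
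\end{proof}

\end{document}
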